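\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bR}{\mathfrak{b}_R}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fin}{\mathrm{Fin}}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{A dichotomy for Rothberger gaps in fragmented ideals}
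\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Rothberger number $\bR(\I)$ of an ideal $\I$ on $\omega$ is the least $\kappa$ such that $\cP(\omega)/\I$ has an $(\omega,\kappa)$-gap. Brendle and Mej\'{\i}a proved that $\bR(\I)\geq\add(\cN)$ for gradually fragmented ideals, and left open whether $\bR(\I)=\aleph_1$ for all other fragmented ideals.

We answer this in the negative: there is a tall fragmented ideal which is not gradually fragmented and satisfies $\bR(\I)\geq\add(\cN)$. On the other hand, the answer is positive for all ideals fragmented by non-pathological submeasures. We also find the true dividing line. It is a combinatorial property which implies $\bR(\I)\geq\add(\cN)$ and whose failure implies $\bR(\I)=\aleph_1$, for every fragmented ideal $\I$.

Our approach is related to the work of Filip\'{o}w and Kwela on another ideal version of the bounding number, and it gives parallel results for that cardinal.
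\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

For an ideal $\I$ on $\omega$, the \emph{Rothberger number} $\bR(\I)$ is the least cardinal $\kappa$ for which there is an $(\omega,\kappa)$-gap in $\cP(\omega)/\I$. Rothberger~\cite{Rothberger} showed that $\bR(\fin)=\bb$. Todor\v{c}evi\'{c}~\cite{Todorcevic} posed the problem of determining the gaps of all analytic quotients, and his results give $\bR(\I)\leq\bb$ for $F_\sigma$ ideals.

Brendle and Mej\'{\i}a~\cite{BM} studied $\bR(\I)$ for fragmented ideals, a class of $F_\sigma$ ideals introduced by Hru\v{s}\'{a}k, Rojas-Rebolledo and Zapletal~\cite{HRZ}. They found two kinds of behaviour. If $\I$ is gradually fragmented, then $\bR(\I)$ is at least $\add(\cN)$, the additivity of the null ideal. If $\I$ is not gradually fragmented, and it is defined by measures or by uniform submeasures, then $\bR(\I)=\aleph_1$ in ZFC. This left the following problem (see \cite[Theorems A and B, and Section 7]{BM}), which to our knowledge has remained open.

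\begin{quote}
\emph{Is $\bR(\I)=\aleph_1$ for every fragmented ideal $\I$ which is not gradually fragmented?}
\end{quote}

We settle the problem by proving the following three statements.
\begin{enumerate}
\item There is a tall fragmented ideal $\I$ which is not gradually fragmented and has $\bR(\I)\geq\add(\cN)$ (Theorem~\ref{thm:example}).
\item No such ideal can be fragmented by non-pathological submeasures (Corollary~\ref{cor:nonpathological}).
\item Every fragmented ideal satisfies $\bR(\I)\geq\add(\cN)$ or $\bR(\I)=\aleph_1$, according to whether its submeasures have an explicit, absolute property which we call weak absorption (Theorem~\ref{thm:dichotomy}).
\end{enumerate}

Our work is related to the paper of Filip\'{o}w and Kwela~\cite{FK}. It concerns a cardinal $\bb(\I,\I,\I)$, which measures unboundedness from below of functions with fibers in $\I$. Two ideas from it also appear here. The first is to replace functions by sequences of members of $\I$, and to ask whether a diagonal union stays in $\I$ (\cite[Proposition 3.9]{FK}). The second is to obtain the value $\aleph_1$ from an uncountable family of such sequences, of which any candidate for a bound can handle only countably many (\cite[Lemma 7.1]{FK}). In particular, we prove (1) by bounding $\bb(\I,\I,\I)$ from below.

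In Section~\ref{sec:absorption} we describe both cardinals by diagonal unions and introduce a finite version of this description. Section~\ref{sec:dichotomy} contains the dichotomy. Section~\ref{sec:nonpathological} deals with non-pathological submeasures, by a weak compactness argument. In Section~\ref{sec:example} we build the counterexample from finite digraphs which have no short cycles and in which all small sets are dominated. Section~\ref{sec:consistency} draws the conclusions about forcing extensions, and Section~\ref{sec:questions} lists some questions.


\section{Preliminaries}

A natural number $n$ is the set $\{0,\dots,n-1\}$. ``Almost all'' means ``all but finitely many''. The minimum of the empty set of cardinals is taken to be $\cc^+$.

We need two facts about $\add(\cN)$. The first is the inequality $\add(\cN)\leq\bb$. The second is due to Bartoszy\'{n}ski (see \cite[Theorem 2.3.9]{BJ} and \cite[Section 2]{BM}).

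\begin{theorem}[Bartoszy\'{n}ski]
\label{thm:slalom}
Suppose that $w\in\omega^\omega$ tends to infinity, the sets $X_i$ are countable, and $H\subseteq\prod_{i\in\omega}X_i$ has size less than $\add(\cN)$. Then there are sets $S_i\subseteq X_i$ with $|S_i|\leq w(i)$ such that each $f\in H$ satisfies $f(i)\in S_i$ for almost all $i$.
\end{theorem}

\subsection{Ideals and gaps}

Our ideals contain all finite subsets of $\omega$ and do not contain $\omega$.

Let $\cA,\cB\subseteq\cP(\omega)$ be such that $A\cap B\in\I$ for all $A\in\cA$ and $B\in\cB$. A set $C$ \emph{separates} this pair if $A\cap C\in\I$ for all $A\in\cA$ and $B\setminus C\in\I$ for all $B\in\cB$. If there is no such $C$, the pair is a \emph{gap}. Thus $\bR(\I)$ is the least size of $\cB$ in a gap $(\cA,\cB)$ with $\cA$ countable. Requiring the members of $\cA$ to be pairwise disjoint does not change this number (\cite[Lemma 2.2]{BM}, where it is denoted by $\bb(\I)$).

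Let $\mathcal{D}_\I$ be the set of all $f\in\omega^\omega$ whose fibers belong to $\I$. Then $\bb(\I,\I,\I)$ is the least size of a set $H\subseteq\mathcal{D}_\I$ such that for each $g\in\mathcal{D}_\I$ some $f\in H$ satisfies $\{n:f(n)<g(n)\}\notin\I$. By \cite[Proposition 3.9, Theorem 3.10 and Corollary 4.1]{FK}, it is also the least size of a family $\cE$ of sequences of pairwise disjoint members of $\I$ with the following property: for every partition $\langle P_n\rangle$ of $\omega$ into (possibly empty) members of $\I$ there is $\langle E_n\rangle\in\cE$ with
\begin{equation}
\label{eq:FK}
\bigcup_{n\in\omega}\Bigl(E_n\setminus\bigcup_{j<n}P_j\Bigr)\notin\I.
\end{equation}

\subsection{Fragmented ideals}

A \emph{submeasure} on a finite set $a$ is a monotone and subadditive function $\psi:\cP(a)\to[0,\infty)$ with $\psi(\emptyset)=0$.

A \emph{fragmentation} is a sequence $\langle a_i,\varphi_i:i\in\omega\rangle$ such that the sets $a_i$ partition $\omega$ into nonempty finite pieces and $\varphi_i$ is a submeasure on $a_i$. For $A\subseteq\omega$ we put
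$$\varphi_i(A)=\varphi_i(A\cap a_i)\qquad\text{and}\qquad\varphi(A)=\sup_{i\in\omega}\varphi_i(A).$$
It is a fragmentation \emph{of} $\I$ if $\I=\{A:\varphi(A)<\infty\}$. An ideal is \emph{fragmented} if it has a fragmentation.

A fragmentation is \emph{gradual} if for every $n$ there is $m$ with the following property: for every $l$ and almost all $i$, any $l$ subsets of $a_i$ of submeasure at most $n$ have union of submeasure at most $m$. If one fragmentation of $\I$ is gradual, then all of them are (\cite[Theorem 2.4]{HRZ}, see \cite[Remark 2.6(2)]{BM}). In this case $\I$ is called \emph{gradually fragmented}.


\section{Absorption}
\label{sec:absorption}

\subsection{A common form of the two cardinals}

\begin{definition}
A sequence $\langle C_n\rangle\in\I^\omega$ \emph{absorbs} a sequence $\langle E_n\rangle\in\I^\omega$ if
$$\bigcup_{n\in\omega}(E_n\setminus C_n)\in\I.$$
A family $\cE\subseteq\I^\omega$ is \emph{absorbed} if a single element of $\I^\omega$ absorbs all its members. It is \emph{disjointed} if there are pairwise disjoint sets $A_n\subseteq\omega$ such that $E_n\subseteq A_n$ for all $\langle E_n\rangle\in\cE$ and all $n$.
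\end{definition}

The cardinals $\bb(\I,\I,\I)$ and $\bR(\I)$ were compared in \cite{FK2}. The next proposition only rewrites them, and we claim no novelty for it.

\begin{proposition}
\label{prop:common-form}
Let $\I$ be an ideal on $\omega$.
\begin{enumerate}
\item $\bb(\I,\I,\I)$ is the least size of a family $\cE\subseteq\I^\omega$ which is not absorbed.
\item $\bR(\I)$ is the least size of a disjointed family $\cE\subseteq\I^\omega$ which is not absorbed.
\item $\aleph_1\leq\bb(\I,\I,\I)\leq\bR(\I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\langle C_n\rangle$ absorbs all members of $\cE$. The sets $P_n=(C_{n+1}\cup\{n\})\setminus\bigcup_{j<n}P_j$ belong to $\I$ and partition $\omega$. For $\langle E_n\rangle\in\cE$, the set in \eqref{eq:FK} is contained in $E_0\cup\bigcup_n(E_n\setminus C_n)\in\I$. Hence a witness for $\bb(\I,\I,\I)$ is not absorbed.

Conversely, let $\cE\subseteq\I^\omega$ have size less than $\bb(\I,\I,\I)$. For $\langle E_n\rangle\in\cE$ put $E'_n=E_n\setminus\bigcup_{j<n}E_j$. There is a partition $\langle P_n\rangle\in\I^\omega$ of $\omega$ such that, with $C_n=\bigcup_{j<n}P_j$, we always have $\bigcup_n(E'_n\setminus C_n)\in\I$. Since the sets $C_n$ increase, $\bigcup_n(E_n\setminus C_n)=\bigcup_n(E'_n\setminus C_n)$. So $\cE$ is absorbed.

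(2) The disjointed subfamilies of $\I^\omega$ are exactly the families
$$\cE=\{\langle B\cap A_n:n\in\omega\rangle:B\in\cB\},$$
where the sets $A_n$ are pairwise disjoint and all the sets $B\cap A_n$ are in $\I$. If $C$ separates $(\{A_n:n\in\omega\},\cB)$, then $\langle C\cap A_n\rangle$ absorbs all members of $\cE$. If $\langle C_n\rangle$ absorbs all members of $\cE$, then $\omega\setminus\bigcup_n(A_n\setminus C_n)$ separates the pair.

(3) Countably many sequences $\langle E^j_n:n\in\omega\rangle$, $j\in\omega$, are absorbed by the sets $C_n=\bigcup_{j\leq n}E^j_n$. Now apply (1) and (2).
\end{proof}

\subsection{Absorbing fragmentations}

Fix a fragmentation $\langle a_i,\varphi_i\rangle$. We transfer the above notions to a single piece $a_i$.

\begin{definition}
An \emph{$l\times r$ array in $a_i$} is a matrix $\langle b_{j,n}:j<l,\ n<r\rangle$ of subsets of $a_i$ such that $\varphi_i(b_{j,n})\leq n$ for all $j$ and $n$. It is \emph{disjointed} if $b_{j,n}\cap b_{j',n'}=\emptyset$ whenever $n\neq n'$.

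Let $s\in\omega^r$ and $k\in\omega$. The array is \emph{$(s,k)$-absorbed} if there are sets $c_n\subseteq a_i$, $n<r$, such that $\varphi_i(c_n)\leq s(n)$ for all $n<r$ and
$$\varphi_i\Bigl(\bigcup_{n<r}(b_{j,n}\setminus c_n)\Bigr)\leq k\quad\text{for all }j<l.$$
\end{definition}

\begin{definition}
\label{def:absorbing}
A fragmentation is \emph{absorbing} if there are $h\in\omega^\omega$ and $k\in\omega$ such that, for all $l,r$ and almost all $i$, every $l\times r$ array in $a_i$ is $(h\restriction r,k)$-absorbed. It is \emph{weakly absorbing} if the same holds for disjointed arrays.
\end{definition}

A gradual fragmentation is absorbing with $k=0$, since one can take $c_n=\bigcup_{j<l}b_{j,n}$. Thus
$$\text{gradual}\implies\text{absorbing}\implies\text{weakly absorbing}.$$


\section{The dichotomy}
\label{sec:dichotomy}

Throughout this section, $\langle a_i,\varphi_i\rangle$ is a fragmentation of an ideal $\I$. Both lemmas have two versions, one read with the words in parentheses and one without them.

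\subsection{The lower bound}

The next proof extends the slalom argument which Brendle and Mej\'{\i}a used for gradually fragmented ideals.

\begin{lemma}
\label{lem:lower}
If the fragmentation is (weakly) absorbing, then every (disjointed) family $\cE\subseteq\I^\omega$ of size less than $\add(\cN)$ is absorbed.
\end{lemma}

\begin{proof}
Take $h$ and $k$ from Definition~\ref{def:absorbing}. Let $w(i)$ be the largest $l\leq i$ such that every (disjointed) $l\times l$ array in $a_i$ is $(h\restriction l,k)$-absorbed. The value $l=0$ always qualifies, and $w$ tends to infinity.

Since $|\cE|<\bb$, there is a strictly increasing $g\in\omega^\omega$ such that every $E=\langle E_n\rangle\in\cE$ satisfies $\varphi(E_n)\leq g(n)$ for almost all $n$. Replacing finitely many terms of $E$ by $\emptyset$ does not change the set of sequences which absorb it. So we may assume that $\varphi(E_n)\leq g(n)$ for all $E\in\cE$ and all $n$.

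Put $N_i=\{n:g(n)<w(i)\}$ and
$$f_E(i)=\langle E_n\cap a_i:n\in N_i\rangle.$$
By Theorem~\ref{thm:slalom}, there are sets $S_i\subseteq\{f_E(i):E\in\cE\}$ of size at most $w(i)$ such that each $E\in\cE$ satisfies $f_E(i)\in S_i$ for almost all $i$.

For each $i$ form a $w(i)\times w(i)$ matrix as follows. Each member of $S_i$ gets its own row, and its $n$th term is placed in column $g(n)$. All other entries are empty. This is a (disjointed) array in $a_i$. Let the sets $c_{i,m}$, $m<w(i)$, witness that it is $(h\restriction w(i),k)$-absorbed. Define
$$C_n=\bigcup\{c_{i,g(n)}:n\in N_i\}\cup\bigcup\{a_i:n\notin N_i\}.$$
The first union has submeasure at most $h(g(n))$ and the second is finite, so $C_n\in\I$.

Let $E\in\cE$. Whenever $f_E(i)\in S_i$, we have
$$\varphi_i\Bigl(\bigcup_{n\in\omega}(E_n\setminus C_n)\Bigr)=\varphi_i\Bigl(\bigcup_{n\in N_i}\bigl((E_n\cap a_i)\setminus c_{i,g(n)}\bigr)\Bigr)\leq k.$$
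This holds for almost all $i$, so $\langle C_n\rangle$ absorbs $E$.
\end{proof}

\subsection{Ideals with $\bR(\I)=\aleph_1$}

Here we follow the pattern of \cite[Lemma 7.1]{FK}. The role of the irredundant generators used there is played by independent choices of rows in arrays. Independent choices in the pieces $a_i$ also appear in \cite{HRZ} and \cite[Section 3]{BM}.

\begin{lemma}
\label{lem:upper}
If the fragmentation is not (weakly) absorbing, then there is a (disjointed) family $\{E^x:x\in2^\omega\}\subseteq\I^\omega$ such that each element of $\I^\omega$ absorbs $E^x$ for only countably many $x$.
\end{lemma}

\begin{proof}
Call $(s,k)\in\omega^{<\omega}\times\omega$ \emph{bad} if there is $l$ such that, for infinitely many $i$, some (disjointed) $l\times|s|$ array in $a_i$ is not $(s,k)$-absorbed. For a bad pair fix such a number $l=l(s,k)$, which is necessarily positive. By assumption, for all $h\in\omega^\omega$ and $k\in\omega$ there is $r$ such that $(h\restriction r,k)$ is bad.

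Let $T$ be the set of triples $t=(s,k,e)$ such that $(s,k)$ is bad and $e:2^\omega\to l(s,k)$ is continuous. As $T$ is countable, we can choose pairwise distinct numbers $i(t)$, $t\in T$, and (disjointed) arrays
$$\langle b^t_{j,n}:j<l(s,k),\ n<|s|\rangle$$
in $a_{i(t)}$ which are not $(s,k)$-absorbed. For $x\in2^\omega$ put
$$E^x_n=\bigcup\{b^t_{e(x),n}:t=(s,k,e)\in T,\ n<|s|\}.$$
Then $\varphi(E^x_n)\leq n$, so $E^x=\langle E^x_n\rangle\in\I^\omega$. If the arrays are disjointed, then the sets $A_n=\bigcup_xE^x_n$ are pairwise disjoint, and so the family is disjointed.

Let $\langle C_n\rangle\in\I^\omega$, and take $h\in\omega^\omega$ with $\varphi(C_n)\leq h(n)$ for all $n$. It suffices to prove that for every $k$ the set
$$X_k=\Bigl\{x\in2^\omega:\varphi\Bigl(\bigcup_{n\in\omega}(E^x_n\setminus C_n)\Bigr)\leq k\Bigr\}$$
is finite. Choose an initial segment $s$ of $h$ such that $(s,k)$ is bad, and let $l=l(s,k)$. Suppose that $X_k$ contains distinct points $x_0,\dots,x_{l-1}$. There is a continuous $e:2^\omega\to l$ with $e(x_j)=j$ for all $j<l$. For $t=(s,k,e)$ we have $b^t_{j,n}\subseteq E^{x_j}_n$ for all $j<l$ and $n<|s|$. Hence the sets $C_n\cap a_{i(t)}$, $n<|s|$, show that the array chosen for $t$ is $(s,k)$-absorbed. This is a contradiction.
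\end{proof}

\begin{theorem}
\label{thm:dichotomy}
Let $\langle a_i,\varphi_i\rangle$ be a fragmentation of an ideal $\I$.
\begin{enumerate}
\item If it is weakly absorbing, then $\bR(\I)\geq\add(\cN)$. Otherwise $\bR(\I)=\aleph_1$.
\item If it is absorbing, then $\bb(\I,\I,\I)\geq\add(\cN)$. Otherwise $\bb(\I,\I,\I)=\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:common-form}. The lower bounds are given by Lemma~\ref{lem:lower}. In the remaining cases, take the family from Lemma~\ref{lem:upper} and any $X\subseteq2^\omega$ of size $\aleph_1$. Then $\{E^x:x\in X\}$ is not absorbed.
\end{proof}


\section{Non-pathological fragmentations}
\label{sec:nonpathological}

In this section we show that weak absorption and graduality coincide as soon as large submeasure is witnessed by measures.

\begin{definition}
\label{def:nonpathological}
A fragmentation $\langle a_i,\varphi_i\rangle$ is \emph{non-pathological} if for every $M\in\omega$ there is $M'\in\omega$ with the following property: for all $i$ and all $b\subseteq a_i$ with $\varphi_i(b)>M'$, there is a measure $\mu\leq\varphi_i$ on $a_i$ such that $\mu(b)>M$.
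\end{definition}

\begin{example}
\label{ex:nonpathological}
If each $\varphi_i$ is non-pathological in the usual sense, that is, a supremum of measures, then $M'=M$ works. This includes the case when each $\varphi_i$ is a measure.

If each $\varphi_i$ is uniform, that is, $\varphi_i(b)$ depends only on $i$ and $|b|$, then $M'=2M$ works. Indeed, for $\emptyset\neq x\subseteq b$ the set $b$ is covered by at most $2|b|/|x|$ sets of size $|x|$. Hence $\mu(y)=\varphi_i(b)|y\cap b|/(2|b|)$ defines a measure below $\varphi_i$.
\end{example}

Given a fragmentation and $m\in\omega$, let
$$K_m=\{A\subseteq\omega:\varphi_i(A)\leq m\text{ for almost all }i\}.$$
The point of the next lemma is that its bound does not depend on $l$. The step that keeps the loss from accumulating resembles von Neumann's correction of errors by redundancy.

\begin{lemma}
\label{lem:measure}
Suppose that $h$ and $k$ witness that the fragmentation is weakly absorbing. Let $\mu$ be a finite, finitely additive measure on $\cP(\omega)$ such that $\mu(A)\leq m$ whenever $m\in\omega$ and $A\in K_m$. Then for all $n,l\in\omega$ and $B_1,\dots,B_l\in K_n$,
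$$\mu(B_1\cup\dots\cup B_l)\leq2k+3h(2k+n).$$
\end{lemma}

\begin{proof}
Put $q=2k+n$. An array whose entries outside column $q$ are empty is disjointed. Applying weak absorption to such arrays in almost all $a_i$, we get:
\begin{equation}
\label{eq:one-column}
\begin{gathered}
\text{for every finite $\cB\subseteq K_q$ there is $C\in K_{h(q)}$}\\
\text{such that $B\setminus C\in K_k$ for all $B\in\cB$.}
\end{gathered}
\end{equation}

Regard $\mu$ as a Radon measure on $\beta\omega$. For $A\subseteq\omega$, let $\chi_A\in L_2(\mu)$ be the characteristic function of the closure of $A$. Let $\overline{K}_m$ be the weak closure of $\{\chi_A:A\in K_m\}$. This set is weakly compact, and its elements $u$ satisfy $0\leq u\leq1$ and $\int u\,d\mu\leq m$.

Multiplication by a fixed bounded function is weakly continuous on $L_2(\mu)$. Therefore the operation
$$u\oplus v=1-(1-u)(1-v)$$
on functions with values in $[0,1]$ is weakly continuous in each variable separately. Moreover, $\chi_A\oplus\chi_B=\chi_{A\cup B}$. Passing to the closure first in one variable and then in the other, we obtain
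\begin{equation}
\label{eq:sum}
u\oplus v\in\overline{K}_{m+m'}\quad\text{for all }u\in\overline{K}_m,\ v\in\overline{K}_{m'}.
\end{equation}

For $B\in K_q$, the set $\{p\in\overline{K}_{h(q)}:\chi_B(1-p)\in\overline{K}_k\}$ is weakly compact. By \eqref{eq:one-column}, these sets have the finite intersection property. Fix $p$ which belongs to all of them. The map $u\mapsto u(1-p)$ is weakly continuous, so
\begin{equation}
\label{eq:reduce}
u(1-p)\in\overline{K}_k\quad\text{for all }u\in\overline{K}_q.
\end{equation}

Define $u_0=0$ and
$$u_j=(u_{j-1}\oplus u_{j-1}\oplus\chi_{B_j})(1-p)\quad\text{for }1\leq j\leq l.$$
By \eqref{eq:sum} and \eqref{eq:reduce}, each $u_j$ is in $\overline{K}_k$.

We claim that $u_j\geq1/2$ almost everywhere on the set where $\chi_{B_1\cup\dots\cup B_j}=1$ and $p\leq1/3$. For $j=0$ this set is empty. Let $j\geq1$ and consider a point of this set. If $\chi_{B_j}=1$ there, then $u_j=1-p\geq2/3$. Otherwise $u_{j-1}\geq1/2$ by induction, and so $u_j\geq\frac34\cdot\frac23=\frac12$.

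The claim gives $\chi_{B_1\cup\dots\cup B_l}\leq2u_l+3p$. Integrating, we get the required inequality.
\end{proof}

\begin{theorem}
\label{thm:nonpathological}
Every non-pathological, weakly absorbing fragmentation is gradual.
\end{theorem}

\begin{proof}
Let $h$ and $k$ witness weak absorption, and fix $n$. Put $M=2k+3h(2k+n)+1$ and take $M'$ from Definition~\ref{def:nonpathological}. We show that $m=M'$ works for $n$ in the definition of graduality.

If it does not, there are $l\in\omega$, an infinite set $Z\subseteq\omega$ and sets $b_{i,1},\dots,b_{i,l}\subseteq a_i$, $i\in Z$, of submeasure at most $n$ whose union $b_i$ has $\varphi_i(b_i)>M'$. For $i\in Z$ take a measure $\mu_i\leq\varphi_i$ with $\mu_i(b_i)>M$. Let $\cU$ be a free ultrafilter on $Z$, and put
$$\mu(A)=\lim_{i\to\cU}\mu_i(A\cap b_i).$$
Then $\mu$ is finitely additive, $\mu(\omega)\leq ln$, and $\mu(A)\leq m$ whenever $A\in K_m$. The sets $B_j=\bigcup_{i\in Z}b_{i,j}$ belong to $K_n$, and $\mu(B_1\cup\dots\cup B_l)\geq M$. This contradicts Lemma~\ref{lem:measure}.
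\end{proof}

\begin{corollary}
\label{cor:nonpathological}
If $\I$ has a non-pathological fragmentation and is not gradually fragmented, then $\bb(\I,\I,\I)=\bR(\I)=\aleph_1$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:nonpathological} and~\ref{thm:dichotomy}.
\end{proof}

By Example~\ref{ex:nonpathological}, this contains the results of Brendle and Mej\'{\i}a on measures and on uniform submeasures.


\section{An absorbing fragmentation which is not gradual}
\label{sec:example}

We want a submeasure for which any few sets of moderate size become very small after the removal of one further set of moderate size. The further set has to be new with respect to the given ones. In an infinite structure it could be chosen later than all of them in some linear order. The pieces $a_i$ are finite, however, so we replace the order by a digraph without short cycles.

\subsection{Digraphs}

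The following lemma is due to Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW}, who derived it from a theorem of Haight~\cite{Haight}. For the reader's convenience we include a proof, adapted from Ruzsa's version of Haight's construction~\cite{Ruzsa}.

\begin{lemma}
\label{lem:digraph}
For all positive integers $G$ and $l$ there are a finite nonempty set $V$ and a binary relation $\to$ on $V$ such that
\begin{enumerate}
\item there is no cycle $v_0\to v_1\to\dots\to v_s=v_0$ with $1\leq s\leq G$;
\item for every $U\subseteq V$ with $|U|\leq l$ there is $v\in V$ such that $v\to u$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $p>G$. Let $V$ be a finite vector space over $\mathbb{F}_p$ and let $\Phi:V^l\to V$. A \emph{word} over $V$ is a sequence $\sigma=\langle(y^t,j_t):t<s\rangle$ with $1\leq s\leq G$, $y^t\in V^l$ and $j_t<l$. Its \emph{rank} is the number of distinct tuples $y^t$, and its \emph{sum} is
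$$\sum_{t<s}\bigl(\Phi(y^t)-y^t_{j_t}\bigr).$$
By induction on $r$ we find $(V,\Phi)$ such that all words of rank at most $r$ have nonzero sum. For $r=0$ there are no such words, and we take $V=\{0\}$.

Suppose that $(V,\Phi)$ works for $r$. Let $\Sigma$ be the finite set of all words over $V$, and put $V'=V\times\mathbb{F}_p^\Sigma$. Let $z\in(V')^l$ have projection $y\in V^l$. We let the $V$-coordinate of $\Phi'(z)$ be $\Phi(y)$. For $\sigma=\langle(y^t,j_t):t<s\rangle\in\Sigma$ put $T=\{t<s:y^t=y\}$ and define
$$\Phi'(z)(\sigma)=1+|T|^{-1}\sum_{t\in T}z_{j_t}(\sigma)$$
if $T\neq\emptyset$, and $\Phi'(z)(\sigma)=0$ otherwise. This makes sense because $|T|<p$.

Consider a word $\langle(z^t,j_t):t<s\rangle$ over $V'$ of rank at most $r+1$, and let $\sigma\in\Sigma$ be its projection. If $\sigma$ has rank at most $r$, then the $V$-coordinate of the sum is nonzero. Otherwise distinct tuples $z^t$ have distinct projections. Group the indices $t$ according to the value of $z^t$. Each group $T$ contributes exactly $|T|$ to the $\sigma$-coordinate of the sum. So this coordinate equals $s$, which is nonzero in $\mathbb{F}_p$. The induction is complete.

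Take $(V,\Phi)$ for $r=G$. Let $v\to u$ mean that $v=\Phi(y)$ and $u=y_j$ for some $y\in V^l$ and $j<l$. Then (2) is clear, and a cycle as in (1) would give a word with sum zero.
\end{proof}

\subsection{Finite submeasures}

In the next lemma it is essential that $L$ does not depend on $l$.

\begin{lemma}
\label{lem:finite}
For every integer $N\geq1$ there is $L=L(N)\in\omega$ such that, for every $l\geq1$, there are a finite set $a$ and a submeasure $\psi$ on $a$ with the following properties.
\begin{enumerate}
\item The set $a$ is a union of $L$ sets of submeasure at most $1$.
\item If $n\in\omega$ and $b_0,\dots,b_{l-1}\subseteq a$ have submeasure at most $n$, then there is $c\subseteq a$ such that $\psi(c)\leq n+1$ and $\psi(b_j\setminus c)\leq2^{-n}$ for all $j<l$.
\item $\psi(a)=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The constants.}
Put $Q=N2^N$. Well-order $\omega^N$ by comparing two vectors at the largest coordinate where they differ. Consider the strictly decreasing finite sequences $z_0,z_1,\dots$ in this order such that all coordinates of $z_t$ are at most $Q^{t+1}$. They form a finitely branching tree without infinite branches. By K\"{o}nig's lemma, there is $d\geq1$ such that none of them has more than $d$ elements. Put
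$$L=Q^d+1\qquad\text{and}\qquad G=(d+1)Q^{d+1}.$$
These numbers depend only on $N$.

Given $l$, let $(V,\to)$ be provided by Lemma~\ref{lem:digraph} for $G$ and $lQ$. Put $W=V\times N$, and call $n$ the \emph{level} of $(v,n)\in W$. Let
$$a=L\times\cP(W).$$

\smallskip

\emph{The submeasure.}
We recursively define formal \emph{terms} of three kinds. Each term has a \emph{weight} and a \emph{value}, the latter being a subset of $a$. Terms of the last two kinds also have a \emph{head} in $W$.
\begin{itemize}
\item For $x<L$ there is a \emph{generator} $\mathsf{g}_x$. Its weight is $1$ and its value is $\{x\}\times\cP(W)$.
\item For $w=(v,n)\in W$ there is a \emph{switch} $\mathsf{s}_w$. Its head is $w$, its weight is $n+1$, and its value is $\{(x,F)\in a:w\notin F\}$.
\item Let $w=(v,n)\in W$, and let $S$ be a finite set of already defined terms of total weight at most $n$. Suppose that $v\to v'$ whenever $(v',n')$ is the head of a member of $S$. Then there is a \emph{box} $[S]_w$ with \emph{contents} $S$. Its head is $w$ and its weight is $2^{-n}$. Its value is the union of the values of the members of $S$, minus the value of $\mathsf{s}_w$.
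\end{itemize}
All weights are positive multiples of $2^{-N}$. Hence a set of terms of total weight at most $N$ has at most $Q$ elements. In particular, this applies to the contents of any box.

A set of terms \emph{covers} $b\subseteq a$ if $b$ is contained in the union of their values. Let $\psi_0(b)$ be the least total weight of a finite set of terms covering $b$. Then $\psi_0$ and $\psi=\min\{\psi_0,N\}$ are submeasures on $a$. The values of the generators witness (1).

\smallskip

\emph{Proof of (2).}
If $n\geq N$, take $c=a$. Let $n<N$. Then each $b_j$ is covered by a set $S_j$ of terms of total weight at most $n$. These sets have at most $lQ$ elements altogether. So there is $v\in V$ such that $v\to v'$ whenever $(v',n')$ is the head of a member of some $S_j$. Put $w=(v,n)$ and let $c$ be the value of $\mathsf{s}_w$. Then $\psi(c)\leq n+1$, and $b_j\setminus c$ is covered by the single box $[S_j]_w$, of weight $2^{-n}$.

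\smallskip

\emph{Proof of (3).}
Let $S_0$ be any set of terms of total weight at most $N$. We find a point of $a$ which it does not cover.

Let $R_0=S_0$, and let $R_{t+1}$ be the union of the contents of the boxes in $R_t$. Put $D_t=R_0\cup\dots\cup R_t$. We have $|R_t|\leq Q^{t+1}$, so $|D_d|\leq G$. Let $V_0$ be the set of first coordinates of the heads of terms in $D_d$. As $|V_0|\leq G$, the relation $\to$ has no cycles at all on $V_0$. Hence there is a linear order $\prec$ on $V_0\times N$ such that $(v',n')\prec(v,n)$ whenever $v\to v'$. Consequently,
\begin{equation}
\label{eq:order}
\begin{gathered}
\text{if $t<d$ and $[S]_w\in D_t$,}\\
\text{then $w'\prec w$ for every head $w'$ of a member of $S$.}
\end{gathered}
\end{equation}

We now define sets $S_t\subseteq D_t$ with $|S_t|\leq Q^{t+1}$. We stop when $t=d$ or when $S_t$ contains no switch. Otherwise, let $w_t$ be the $\prec$-largest $w$ with $\mathsf{s}_w\in S_t$. To obtain $S_{t+1}$, delete $\mathsf{s}_{w_t}$ from $S_t$ and replace each box in $S_t$ with head $w_t$ by the members of its contents. Clearly $S_{t+1}\subseteq D_{t+1}$ and $|S_{t+1}|\leq Q|S_t|$.

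Let $z_t(n)$ be the number of switches in $S_t$ whose heads have level $n$. Suppose that $w_t$ has level $n$. The switches added at this step have weight at most $n$, so their heads have level less than $n$. Thus $z_{t+1}(n)=z_t(n)-1$, and $z_{t+1}(n')=z_t(n')$ for $n'>n$. So the vectors $z_t$ strictly decrease, and the coordinates of $z_t$ are at most $Q^{t+1}$. By the choice of $d$, the construction stops at some $m<d$. Therefore $S_m$ contains no switch, and $|S_m|\leq Q^d<L$.

Choose $x<L$ with $\mathsf{g}_x\notin S_m$, and put $F=\{w_t:t<m\}$. We claim that $S_m$ does not cover the point $(x,F)$. By \eqref{eq:order} and the maximality of each $w_t$, we have $w_0\succ w_1\succ\dots\succ w_{m-1}$. At step $t$ all boxes in $S_t$ with head $w_t$ are removed. By \eqref{eq:order}, any box added at this or a later step has head $\prec w_t$. So no box in $S_m$ has its head in $F$. But the value of a box with head $w$ contains only points $(x',F')$ with $w\in F'$. Since $S_m$ contains neither $\mathsf{g}_x$ nor any switch, the claim follows.

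Finally, if $t<m$ and $S_t$ covers $(x,F)$, then so does $S_{t+1}$. Indeed, $(x,F)$ is not in the value of $\mathsf{s}_{w_t}$, because $w_t\in F$, and the value of a box is covered by its contents. Hence $S_0$ does not cover $(x,F)$. This shows that $\psi_0(a)>N$, and so $\psi(a)=N$.
\end{proof}

\subsection{The ideal}

\begin{theorem}
\label{thm:example}
There is a tall fragmented ideal $\I$ which is not gradually fragmented and satisfies
$$\add(\cN)\leq\bb(\I,\I,\I)\leq\bR(\I).$$
\end{theorem}

\begin{proof}
Let $\langle N_i\rangle$ be a sequence of positive integers taking each positive value infinitely often. Let $(a_i,\varphi_i)$ be given by Lemma~\ref{lem:finite} for $N=N_i$ and $l=i+1$. After renaming the points, we may assume that the sets $a_i$ partition $\omega$. Put $\I=\{A:\varphi(A)<\infty\}$.

Since $\varphi_i(a_i)=N_i$, we have $\omega\notin\I$. By Lemma~\ref{lem:finite}(1), singletons have submeasure at most $1$. So every set meeting each $a_i$ in at most one point is in $\I$. Thus every infinite set has an infinite subset in $\I$, that is, $\I$ is tall.

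The fragmentation is not gradual. Indeed, let $m\in\omega$. For the infinitely many $i$ with $N_i=m+1$, the set $a_i$ has submeasure $m+1$ and is a union of $L(m+1)$ sets of submeasure at most $1$.

The fragmentation is absorbing, with $h(n)=n+1$ and $k=2$. Indeed, let $\langle b_{j,n}\rangle$ be an $l\times r$ array in $a_i$, where $i\geq l$. Apply Lemma~\ref{lem:finite}(2) to each column, padded with empty sets. We get sets $c_n$ with $\varphi_i(c_n)\leq n+1$ and
$$\varphi_i\Bigl(\bigcup_{n<r}(b_{j,n}\setminus c_n)\Bigr)\leq\sum_{n<r}2^{-n}\leq2\quad\text{for all }j<l.$$
The inequalities now follow from Theorem~\ref{thm:dichotomy}(2) and Proposition~\ref{prop:common-form}(3).
\end{proof}


\section{Consistency results}
\label{sec:consistency}

In a forcing extension, a fragmented ideal is reinterpreted by means of its fragmentation. Two fragmentations of the same ideal still define the same ideal there, since this is a $\mathbf{\Pi}^1_1$ statement.

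\begin{theorem}
\label{thm:forcing}
For a fragmented ideal $\I$ the following are equivalent.
\begin{enumerate}
\item Some fragmentation of $\I$ is weakly absorbing.
\item $\bR(\I)\geq\add(\cN)$ holds in every forcing extension.
\item $\bR(\I)>\aleph_1$ holds in some forcing extension.
\item Every fragmentation of $\I$ is weakly absorbing.
\end{enumerate}
The same is true for absorbing fragmentations and $\bb(\I,\I,\I)$.
\end{theorem}

\begin{proof}
Apart from the quantifier ``there is $h\in\omega^\omega$'', Definition~\ref{def:absorbing} is arithmetical. So both properties defined there are $\mathbf{\Sigma}^1_1$, and hence absolute between the ground model and its forcing extensions. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) follow by applying Theorem~\ref{thm:dichotomy} in the extension. For (2)$\Rightarrow$(3), force Martin's axiom with $\cc>\aleph_1$, which gives $\add(\cN)>\aleph_1$. The implication (4)$\Rightarrow$(1) is trivial.
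\end{proof}

\begin{corollary}
Assume Martin's axiom and $\cc>\aleph_1$. If a fragmented ideal $\I$ has a weakly absorbing fragmentation, then $\bR(\I)=\cc$, and otherwise $\bR(\I)=\aleph_1$. In particular, there is a fragmented, not gradually fragmented ideal whose quotient has no $(\omega,\omega_1)$-gaps.
\end{corollary}

\begin{proof}
Martin's axiom gives $\add(\cN)=\cc$. Fragmented ideals are $F_\sigma$, so $\bR(\I)\leq\bb\leq\cc$ by \cite{Todorcevic} (see \cite[Remark 2.4(6)]{BM}). Apply Theorems~\ref{thm:dichotomy} and~\ref{thm:example}.
\end{proof}


\section{Questions and remarks}
\label{sec:questions}

\begin{remark}
By \cite[Theorem 2.4]{HRZ}, a fragmented ideal which is not gradually fragmented contains a perfect family none of whose infinite subfamilies has union in the ideal. Theorem~\ref{thm:example} shows that such a family does not suffice to prove $\bR(\I)=\aleph_1$, or even $\bb(\I,\I,\I)=\aleph_1$. Thus it cannot replace the irredundant generating family in \cite[Lemma 7.1]{FK}.
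\end{remark}

\begin{remark}
By Theorems~\ref{thm:forcing} and~\ref{thm:nonpathological}, the ideal from Theorem~\ref{thm:example} has no non-pathological fragmentation.
\end{remark}

For non-pathological fragmentations, absorption and weak absorption are both equivalent to graduality. We do not know whether they agree in general.

\begin{question}
Is every weakly absorbing fragmentation absorbing?
\end{question}

By Theorem~\ref{thm:dichotomy}, a counterexample would give a fragmented ideal with $\bb(\I,\I,\I)=\aleph_1$ and $\bR(\I)\geq\add(\cN)$.

Finally, graduality is an arithmetical condition, whereas our criterion is only seen to be analytic.

\begin{question}
Is the set of weakly absorbing fragmentations Borel?
\end{question}


\end{document}
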